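\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,latexsym,amsmath}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Or}{\mathcal O}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\par\noindent{\bf Proof.} }
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title{Lengths of conjugators in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{\S 0. Introduction}

The conjugator length function measures the difficulty of the conjugacy problem, much as the Dehn function measures that of the word problem. Let $\Gamma$ be a finitely generated group. Then $\CL_\Gamma(\ell)$ is the least number $m$ such that any two conjugate elements whose word lengths add up to at most $\ell$ are conjugated by an element of length at most $m$.

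For nilpotent groups this function has a polynomial upper bound. Groups of class two were treated by Ji, Ogle and Ramsey \cite{JOR}. The general case is due to Macdonald, Myasnikov, Nikolaev and Vassileva \cite{MMNV}. Their polynomial has degree $2^m(6mc^2)^{m^2}$, where $c$ is the class and $m$ is the size of a Malcev basis, so that $m$ is at least the Hirsch length. The known examples are far smaller. Bridson and Riley found the sharp degree $m+1$ for groups of class two with centre of rank $m$ \cite{BR1}, and the degree $d$ for the model filiform group $\Z^d\rtimes\Z$ \cite{BR2}. The natural way to construct a conjugator is to descend the lower central series, and every step multiplies the degree. This leaves the problem of whether the degree can really be exponential in the size of the group.

We show that it cannot. Our main result (theorem 2.5) is that
$$\CL_\Gamma(\ell)=O\big(\ell^{\,12ch^2}\big)$$
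for every finitely generated nilpotent group of class $c$ and Hirsch length $h$. There are three sections. In \S 1 we estimate the minors of the adjoint operator and reduce the problem to the search for a real conjugator. We also show that for a fixed class the degree is linear in $h$, which is optimal (theorem 1.6). In \S 2 we prove the main result. An invariant minor controls the poles of functions on a conjugacy class, and Siegel's lemma converts this geometric fact into an arithmetic estimate. In \S 3 we prove that for the group $\UT(n,\Z)$ of integer unitriangular matrices the degree has exact order $n^3$ (theorem 3.3). For this family the order is $ch$. In general we leave a factor of order $h$ between this lower bound and our upper bound (see conjecture 2.6).

Let $\Gamma$ be an infinite finitely generated nilpotent group. Its torsion subgroup is finite. Let $\gamma\mapsto\bar\gamma$ be the projection onto the torsion-free quotient $\bar\Gamma$. From now on $c$ denotes the class of $\bar\Gamma$. Fix a torsion-free normal subgroup $\Gamma_0$ of finite index in $\Gamma$. The group $\bar\Gamma$ is a lattice in a simply connected nilpotent Lie group $G$ of dimension $h$, and it defines a rational structure on the Lie algebra $\g$.

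Let $\g=\g_1\supset\ldots\supset\g_c\supset\g_{c+1}=0$ be the lower central series. Choose a rational basis $e_1,\ldots,e_h$ and weights $1=w_1\leq\ldots\leq w_h=c$ such that $\g_k$ is spanned by the $e_i$ with $w_i\geq k$. The weighted degree of a polynomial is computed by giving the coordinate $x_i$ the weight $w_i$.

We identify $G$ with $\g=\R^h$ by the exponential map. Then $xyx^{-1}=\Ad_xy=e^{\ad\, x}y$. By the Campbell--Hausdorff formula,
$$(xy)_i=x_i+y_i+P_i(x,y),\eqno(0.1)$$
where $P_i$ is a rational polynomial of weighted degree at most $w_i$ in the coordinates of weight less than $w_i$, and $P_i(x,0)=P_i(0,y)=0$.

We write $A\ll B$ if $A$ is at most $B$ times a constant that depends only on $\Gamma$, its generators and the above choices. Put
$$|x|=\max\big(1,|x_1|^{1/w_1},\ldots,|x_h|^{1/w_h}\big).$$
It follows from (0.1) that $|xy|\ll|x|+|y|$. We use two classical facts.

1) There is a positive integer $q$ with $q\Z^h\subset\bar\Gamma_0\subset\bar\Gamma\subset q^{-1}\Z^h$ \cite[Chapter 5]{CG}.

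2) If $\gamma\in\Gamma$ has word length $\ell$, then $|\bar\gamma|\ll1+\ell\ll|\bar\gamma|$ \cite{Gu}.

\section*{\S 1. Minors of the adjoint operator and centralizers}

For $I\subset\{1,\ldots,h\}$ put $w(I)=\sum_{i\in I}w_i$. Define
$$\beta=\min_{\mu\in\R}\ \sum_{i=1}^h|w_i-\mu|.$$
Taking $\mu=(c+1)/2$, we see that $\beta\leq(c-1)h/2$. If $I$ and $J$ have the same size, then for the minimizing $\mu$
$$w(I)-w(J)=\sum_{i\in I\setminus J}(w_i-\mu)+\sum_{j\in J\setminus I}(\mu-w_j)\leq\beta.\eqno(1.1)$$
Throughout the paper $L\geq1$ is a parameter and $\|x\|=\max_i|x_i|L^{-w_i}$. Note that $|x|\leq L\max(1,\|x\|)$.

\st{Lemma 1.1} \emph{Let the rows and the columns of a matrix $A$ be indexed by subsets of $\{1,\ldots,h\}$. Suppose that its entries are rational, have a common denominator $\ll1$ and satisfy $|A_{ij}|\ll L^{w_i-w_j}$. Then\\
1) every minor of $A$ has absolute value $\ll L^\beta$;\\
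2) if the system $AX=b$ is solvable over $\R$, it has a solution with $\|X\|\ll L^\beta\|b\|$.}

\pf The minor with rows $I$ and columns $J$ has absolute value $\ll L^{w(I)-w(J)}$. Together with (1.1) this gives 1). For 2), take a nonzero minor of the largest size, with rows $I$ and columns $J$. Its absolute value is $\gg1$. Put $X_j=0$ for $j\notin J$. For $j\in J$ Cramer's rule gives
$$|X_j|\ll\sum_{i\in I}|b_i|\,L^{w(I)-w_i-w(J)+w_j}\ll L^{\beta+w_j}\|b\|.\quad\Box$$

For $x\in\g$ let $T_x$ be the operator $Y\mapsto[Y,x]$. Denote by $M_I^J(x)$ its minor with rows $I$ and columns $J$. The entry $(i,j)$ of $T_x$ is a rational linear form in the coordinates of weight at most $w_i-w_j$. Hence lemma 1.1 applies to $T_u$ and to its submatrices whenever $u\in\bar\Gamma$ and $|u|\leq L$. Fix such an element $u$, and let $r$ be the rank of $T_u$.

\st{Definition 1.2} Let $I$ be the set of those $i$ for which the $i$th row of $T_u$ is not a linear combination of earlier rows. Let $J$ be the set of those $j$ for which the $j$th column is not a linear combination of later columns. We call $M_I^J$ the \emph{extremal minor} of $u$. For $r=0$ it equals $1$.

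\medskip
The rows $I$ form a basis of the row space of $T_u$, and the columns $J$ form a basis of its column space. Therefore $|I|=|J|=r$ and $M_I^J(u)\ne0$. The sets $I$ and $J$ are the jump sets of the classical parametrization of unipotent orbits \cite[\S 3.1]{CG}. We borrow the word ``extremal'' from Panov \cite{Pa}, who obtains coadjoint invariants from minors whose rows and columns cannot be shifted without loss of degree. We need the following elementary form of this principle.

\st{Lemma 1.3} \emph{The extremal minor $M_I^J$ is constant on the conjugacy class of $u$, over $\R$ and over $\Cb$.}

\pf For $x=\Ad_gu$ we have $T_x=\Ad_gT_u\Ad_g^{-1}$, and the matrix $\Ad_g$ is lower unitriangular. Thus $T_x$ is obtained from $T_u$ by adding multiples of rows to later rows and multiples of columns to earlier columns. These operations preserve $I$ and $J$. A row that precedes $i\in I$ is a combination of rows of $I$ that precede $i$. So adding it to the $i$th row does not change the minor. The same holds for columns. $\Box$

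\medskip
We have
$$\Ad_zu-u=\frac{e^{\ad\, z}-1}{\ad\, z}\,[z,u],\eqno(1.2)$$
and the operator on the right is unitriangular. Hence the centralizer $C$ of $u$ in $G$ equals $\ker T_u$. By the definition of $J$, it has a basis
$$Y_k=e_k+\sum_{j\in J,\ j>k}y_{jk}e_j,\qquad k\notin J.\eqno(1.3)$$
In particular, the first nonzero coordinate of a nontrivial element of $C$ has its index outside $J$. Up to sign, each $y_{jk}$ is the quotient of a minor of $T_u$ by $M_I^J(u)$. By lemma 1.1 there is a positive integer $D$ such that
$$Dy_{jk}\in\Z,\qquad D\ll L^\beta,\qquad|Dy_{jk}|\ll L^\beta.\eqno(1.4)$$

\st{Example 1} Let $\Gamma$ be the Heisenberg group, with $[e_1,e_2]=e_3$. The weights are $1,1,2$, and $\beta=1$. If $u_1\ne0$, then $I=\{3\}$, $J=\{2\}$ and $M_I^J(u)=-u_1$. The basis (1.3) is $Y_1=e_1+(u_2/u_1)e_2$, $Y_3=e_3$.

\st{Proposition 1.4} \emph{Let $a,b$ be conjugate in $\Gamma$. Put $u=\bar a$, $v=\bar b$, and suppose that $|u|\leq L$. If $x\in G$ satisfies $xux^{-1}=v$, then there is $\gamma\in\Gamma$ such that $\gamma a\gamma^{-1}=b$ and $|\bar\gamma|\ll|x|+L^\beta$.}

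\pf The elements $Z_k=qDY_k$ belong to $C\cap\bar\Gamma_0$, and $|tZ_k|\ll L^\beta$ for $0\leq t\leq1$. We claim that every $z\in C$ can be written as $f\zeta$, where $\zeta\in C\cap\bar\Gamma_0$ and $f$ is a product of elements $t_kZ_k$ with distinct $k$ and $0\leq t_k<1$.

Indeed, let $z_k$ be the first nonzero coordinate of $z$. Write $z_k=(t+m)qD$ with $0\leq t<1$ and $m\in\Z$. By (0.1) we have $z=(tZ_k)\,z'\,(mZ_k)$, where $z'\in C$ and the first $k$ coordinates of $z'$ vanish. The claim follows by descending induction on $k$.

Now take $g\in\Gamma$ with $gag^{-1}=b$, and write the element $x^{-1}\bar g$ of $C$ as $f\zeta$. Lift $\zeta$ to $\eta\in\Gamma_0$. The commutator of $\eta$ and $a$ lies both in $\Gamma_0$ and in the torsion subgroup, so it is trivial. Therefore $\gamma=g\eta^{-1}$ conjugates $a$ to $b$. Since $\bar\gamma=xf$, the estimate follows. $\Box$

\st{Corollary 1.5} \emph{Let $e\geq\beta$. Suppose that for every $L$ any conjugate elements $u,v$ of $\bar\Gamma$ with $|u|,|v|\leq L$ are conjugated by some $x\in G$ with $|x|\ll L^e$. Then $\CL_\Gamma(\ell)\ll\ell^e$.}

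\st{Theorem 1.6} \emph{We have $\CL_\Gamma(\ell)\ll\ell^{\,1+(2^{c-1}-1)\beta}$.}

\pf Let $u,v$ be as in corollary 1.5. Denote by $\|y\|_k$ the maximum of $|y_i|L^{-w_i}$ over $w_i\leq k$. Then $\|[x,y]\|_k\ll\|x\|\,\|y\|_{k-1}$. Put $\lambda_j=(2^j-1)\beta$. For $j=1,\ldots,c$ we construct real conjugates $v+a_j$ of $u$ such that
$$a_j\in\g_{j+1},\qquad\|a_j\|_k\ll L^{2\lambda_{j-1}(k-j)}\quad\mbox{for }k>j.\eqno(1.5)$$
We start with $a_1=u-v$.

Suppose that $v+a_j=\Ad_zv$. Formula (1.2) shows that $[z,v]\in\g_{j+1}$ and $[z,v]\equiv a_j$ modulo $\g_{j+2}$. By lemma 1.1 there is $X=X_j$ with
$$[X,v]\equiv-a_j\bmod\g_{j+2},\qquad\|X\|\ll L^{\beta+2\lambda_{j-1}}=L^{\lambda_j}.$$
Define $v+a_{j+1}=\Ad_X(v+a_j)$. Then
$$a_{j+1}=\sum_{p\geq0}\frac{(\ad\, X)^p}{p!}\,a_j+\sum_{p\geq0}\frac{(\ad\, X)^p}{(p+1)!}\,[X,v],$$
and this vector lies in $\g_{j+2}$. Only the terms with $p\leq k-j-1$ contribute to the coordinates of weight at most $k$. Hence $\|a_{j+1}\|_k\ll L^{\lambda_j(k-j)}$. As $k-j\leq2(k-j-1)$ for $k\geq j+2$, this is (1.5) for $j+1$.

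Finally, $a_c=0$. So $x=X_{c-1}\cdots X_1$ conjugates $u$ to $v$, and $|x|\ll L^{1+\lambda_{c-1}}$. $\Box$

\medskip
For $c=2$ this is essentially the argument of \cite{BR1}. The groups constructed there have $h=2m+2$ and degree $m+1$, so the linear dependence on $h$ cannot be improved.

\section*{\S 2. Auxiliary polynomials on a conjugacy class}

In this section we remove the factor $2^c$. Instead of building a conjugator step by step, we single out one conjugator and estimate each of its coordinates directly. We keep the notation $u,r,I,J,C,D$ of \S 1.

\st{Lemma 2.1} \emph{Every coset $xC$ contains exactly one point $\sigma(x)$ whose coordinates with indices outside $J$ vanish. Let $f(x)$ be a coordinate of $\sigma(x)$ of weight $p$. Then\\
1) $f$ is a polynomial of weighted degree at most $p$, and $f(xz)=f(x)$ for $z\in C$;\\
2) there are a positive integer $D_f$ and a number $S\ll L^{cp\beta}$ such that $D_ff\in\Z[x]$, $D_f\leq S$ and $\mathcal N(D_ff)\leq S$.}

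\smallskip
Here $\mathcal N(F)$ is the sum of the absolute values of the coefficients of $F$. It satisfies $\mathcal N(F_1F_2)\leq\mathcal N(F_1)\mathcal N(F_2)$.

\pf Let $z$ be a nontrivial element of $C$ and $z_k$ its first nonzero coordinate. Then $k\notin J$ and $(xz)_k=x_k+z_k$. This proves uniqueness. For existence, put $x^{(0)}=x$ and
$$x^{(s)}=x^{(s-1)}z^{(s)},\qquad z^{(s)}=-\sum_{k\notin J,\ w_k=s}x^{(s-1)}_kY_k\ \in\ C\cap\g_s.$$
The $s$th step kills the coordinates of weight $s$ outside $J$ and does not change those of smaller weight. Hence $\sigma(x)=x^{(c)}$.

Regard the $y_{jk}$ of (1.3) as variables. We claim that a coordinate of $x^{(s)}$ of weight $p$ has weighted degree at most $p$ in $x$ and degree at most $sp$ in $y$. Assume this for $s-1$. The nonzero coordinates of $z^{(s)}$ have weights $p\geq s$. Their weighted degree in $x$ is at most $s\leq p$, and their degree in $y$ is at most $(s-1)s+1\leq sp$. The claim for $s$ now follows from (0.1).

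Thus $f$ is obtained by substituting the numbers $y_{jk}$ into a rational polynomial of degree at most $cp$ in $y$. This polynomial belongs to a finite list that depends only on $\g$ and its basis. It remains to apply (1.4). $\Box$

\medskip
Suppose that $r\geq1$, and let $\Or\subset\Cb^h$ be the complex conjugacy class of $u$. It is a smooth irreducible variety of dimension $r$. It is closed, like every orbit of a unipotent group in an affine variety \cite{Ro}. The map $x\mapsto\Ad_xu$ identifies regular functions on $\Or$ with polynomials on $G$ that are invariant under right translations by $C$.

\st{Lemma 2.2} \emph{Let $f$ be a right $C$-invariant polynomial of weighted degree at most $p$, regarded as a function on $\Or$. Let $a(t)$ be a point of $\Or$ over the field $\Cb((t))$ whose coordinates have poles of order at most $m$, where $m\geq0$. Then $f(a(t))$ has a pole of order at most $prm$.}

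\pf We use induction on $p$. For $p=0$ the function is constant. Put
$$(\xi_jf)(x)=\frac{d}{ds}f\big((se_j)\,x\big)\Big|_{s=0}.$$
The polynomial $\xi_jf$ is again right $C$-invariant, and by (0.1) its weighted degree is at most $p-1$. As a vector field on $\Or$, the operator $\xi_j$ has the value $T_ae_j$ at the point $a$.

By lemma 1.3, the fields $\xi_j$, $j\in J$, form a basis of the tangent space at every point. Therefore
$$t\,a'(t)=\sum_{j\in J}b_j(t)\,T_{a(t)}e_j$$
for some Laurent series $b_j$. We find $b_j$ from the rows $I$ by Cramer's rule. The denominator $M_I^J(a(t))$ is a nonzero constant. The numerator is a determinant of size $r$ whose entries have poles of order at most $m$. So $b_j$ has a pole of order at most $rm$. By induction, the series
$$t\,\frac d{dt}f(a(t))=\sum_{j\in J}b_j(t)\,(\xi_jf)(a(t))$$
has a pole of order at most $prm$. The operator $t\,d/dt$ preserves the order of a pole, and the lemma follows. $\Box$

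\medskip
Denote by $E_d$ the space of restrictions to $\Or$ of the polynomials on $\Cb^h$ of ordinary degree at most $d$. Lemma 2.2 does not say that $f$ lies in $E_{pr}$. The following weaker statement will be enough.

\st{Corollary 2.3} \emph{Let $f$ be as in lemma 2.2, with $p\geq1$. For all sufficiently large integers $k$ and for $d=3pr^2k$ we have}
$$\dim\big(E_d+f^kE_d\big)\leq\tfrac75\dim E_d.$$

\pf Let $\overline{\Or}$ be the closure of $\Or$ in $\mathbb P^h$, let $\delta$ be its degree and $X$ its normalization. Let $H$ be the pullback to $X$ of the hyperplane at infinity. The complement of $H$ in $X$ is $\Or$.

Consider a component of $H$ of multiplicity $m$. The affine coordinates have poles of order at most $m$ along it. The variety $X$ is smooth at a general point of this component. Apply lemma 2.2 to a transversal formal arc through such a point. We find that $f$ has a pole of order at most $prm$ along the component. Thus $f\in H^0(X,prH)$, and
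$$E_d+f^kE_d\subset H^0\big(X,(d+prk)H\big).$$

The function $\dim E_d$ is the Hilbert function of $\overline{\Or}$. The map $X\to\overline{\Or}$ is finite and birational, so $H$ is ample and $H^r=\delta$. Hence both $\dim E_d$ and $\dim H^0(X,dH)$ are $\delta d^r/r!+O(d^{r-1})$. As $k\to\infty$, the upper limit of the ratio of the two dimensions in the statement is at most
$$\Big(1+\frac1{3r}\Big)^r<e^{1/3}<\frac75.\quad\Box$$

The threshold for $k$ may depend on $u$, and $\delta$ may be very large. Neither enters the next estimate, because we let $k$ tend to infinity. We use Siegel's lemma in the following form \cite[Lemma 2.9.1]{BG}. A system of $\rho$ homogeneous linear equations in $M>\rho$ unknowns, with integer coefficients of absolute value at most $B$, where $B\geq1$, has a nonzero integer solution whose entries have absolute value at most $(MB)^{\rho/(M-\rho)}$.

\st{Proposition 2.4} \emph{Let $u,v\in\bar\Gamma$ with $|u|,|v|\leq L$, and let $v=\Ad_gu$, where $g\in G$. Then}
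$$|\sigma(g)|\ll L^{\,10cr^2+7c\beta/3}.$$

\pf If $r=0$, then $\sigma(g)=0$. Let $r\geq1$. Let $f$ be a coordinate of $\sigma$ of weight $p$, and take $D_f$ and $S$ from lemma 2.1. We estimate $f(g)$, assuming that it is not zero.

\smallskip
a) The coordinates of $\Ad_xu$ are rational polynomials in $x$ and $u$ that are linear in $u$. Hence there are a positive integer $q_1\ll1$ and a number $K$ with $q_1\leq K\ll L^c$ and the following property. Every coordinate $F(x)$ of $q_1\Ad_xu$ or of $q_1\Ad_xv$ has integer coefficients, and $\mathcal N(F)\leq K$.

Take $k$ and $d$ as in corollary 2.3, and put $s=\dim E_d$. Choose monomials $m_1,\ldots,m_s$ of degree at most $d$ whose restrictions to $\Or$ form a basis of $E_d$. Put
$$\varphi_i(x)=q_1^d\,m_i(\Ad_xu),\qquad\psi_i(x)=q_1^d\,m_i(\Ad_xv)=\varphi_i(xg).$$
All these polynomials have integer coefficients, and $\mathcal N(\varphi_i),\mathcal N(\psi_i)\leq K^d$. Each of the two families is linearly independent.

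\smallskip
b) The $2s$ polynomials $D_f^kf^k\varphi_i$ and $D_f^k\varphi_i$ have integer coefficients of absolute value at most $K^dS^k$. By corollary 2.3, they span a space of dimension $\rho\leq7s/5$. Therefore the identity
$$f^k\sum_{i=1}^sa_i\varphi_i=\sum_{i=1}^sb_i\varphi_i\eqno(2.1)$$
is equivalent to $\rho$ linear equations in the $2s$ unknowns $a_i,b_i$, with integer coefficients of absolute value at most $K^dS^k$. We have $\rho/(2s-\rho)\leq7/3$. Siegel's lemma gives a nonzero integer solution with
$$|a_i|,\ |b_i|\leq(2sK^dS^k)^{7/3}.$$
Since the $\varphi_i$ are independent, not all of the $a_i$ vanish.

\smallskip
c) Replace $x$ by $xg$ in (2.1). We get
$$f(xg)^kA(x)=B(x),\qquad A=\sum a_i\psi_i,\quad B=\sum b_i\psi_i.$$
Here $A$ is a nonzero polynomial with integer coefficients. Compare the lexicographically lowest terms of the two sides. The lowest term of $f(xg)$ is the constant $f(g)$, and the lowest coefficient of $A$ has absolute value at least $1$. Hence
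$$|f(g)|^k\leq\mathcal N(B)\leq sK^d\,(2sK^dS^k)^{7/3}.$$
Recall that $d=3pr^2k$, and note that $s\leq(d+1)^h$. Taking $k$th roots and letting $k\to\infty$, we obtain
$$|f(g)|\leq K^{10pr^2}S^{7/3}\ll L^{\,p(10cr^2+7c\beta/3)}.$$
As $p$ is the weight of the coordinate, this is the required estimate. $\Box$

\st{Theorem 2.5} \emph{For every finitely generated nilpotent group $\Gamma$ of class at most $c$ and Hirsch length $h$,}
$$\CL_\Gamma(\ell)\ll\ell^{\,12ch^2}.$$

\pf For finite groups there is nothing to prove. Otherwise we may take $c$ to be the class of $\bar\Gamma$, so that $c\leq h$. If $g$ conjugates $u$ to $v$, then so does $\sigma(g)$. Since $r\leq h$ and $\beta\leq h^2/2$, the exponent in proposition 2.4 is less than $12ch^2$. Now apply corollary 1.5. $\Box$

\medskip
We do not know whether the second factor $h$ is necessary.

\st{Conjecture 2.6} \emph{There is an absolute constant $\kappa$ such that $\CL_\Gamma(\ell)\ll\ell^{\,\kappa ch}$ for all finitely generated nilpotent groups.}

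\medskip
By theorem 1.6, such a bound holds for any family of groups of bounded class. In the next section we prove it for the unitriangular groups and show that its order cannot be lowered.

\section*{\S 3. Unitriangular groups}

Let $\Gamma=\UT(n,\Z)$ and $G=\UT(n,\R)$ be the groups of upper unitriangular matrices. Here $c=n-1$ and $h=n(n-1)/2$, and the entry $(i,j)$ has weight $j-i$. The exponential and the logarithm are given by weighted homogeneous polynomials. So, up to constant factors, $|g|$ may be computed from the matrix entries of $g$. The number $\beta$ equals
$$\beta_n=\min_\mu\sum_{k=1}^{n-1}(n-k)|k-\mu|=\frac{2-\sqrt2}6\,n^3+O(n^2).\eqno(3.1)$$
Indeed, the integral $\int_0^1t|t-\theta|\,dt=\theta^3/3-\theta/2+1/3$ takes its least value on $[0,1]$ at $\theta=1/\sqrt2$.

\st{Proposition 3.1} \emph{We have $\CL_{\UT(n,\Z)}(\ell)\ll\ell^{\,\beta_n+1}$.}

\pf Let $u=1+U$ and $v=1+V$ be conjugate, with $|u|,|v|\leq L$. A matrix $1+X\in G$ conjugates $u$ to $v$ if and only if $XU-VX=V-U$. This is a linear system that satisfies the conditions of lemma 1.1, and $\|V-U\|\ll1$. So it has a solution with $\|X\|\ll L^{\beta_n}$. Then $|1+X|\ll L^{\beta_n+1}$, and corollary 1.5 applies. $\Box$

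\medskip
For the lower bound we construct an element whose centralizer in $\Gamma$ is very sparse in one direction. Note that an entry $\tau(g)=g_{p,p+1}$ next to the diagonal is a homomorphism from $G$ to $\R$.

\st{Lemma 3.2} \emph{Let $m\geq1$ and $n\geq16m+8$, and let $L\geq2$ be an integer. Put $Q=L^{n-16m-7}$ and $N=m(m+1)$. There are an element $u\in\Gamma$ with $|u|\ll L$ and an entry $\tau$ next to the diagonal such that\\
1) $\tau$ takes every real value on the centralizer of $u$ in $G$;\\
2) on the centralizer of $u$ in $\Gamma$, all values of $\tau$ are divisible by $Q^N-1$.}

\pf Let $F$ be the free abelian group with basis $a_i,b_i$, where $i\in\Z/m$. Let $F'$ be the free abelian group with basis $a'_j,b'_j$, where $j\in\Z/(m+1)$. Put
$$c_i=a_i+Qb_{i+1},\qquad c'_j=a'_j+b'_{j+1}.$$
Write $a$ for the list of all $a_i$, write $a+b$ for the list of all $a_i+b_i$, and so on. Consider four ordered bases of $F\oplus F'$:
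\begin{align*}
\mathcal B_1&=(a,\ a',\ b,\ b'),\\
\mathcal B_2&=(b,\ b',\ a,\ a'),\\
\mathcal B_3&=(a+b,\ a'+b',\ b,\ b'),\\
\mathcal B_4&=(c,\ c'_1,\ldots,c'_m,\ b_0,\ c'_0,\ b_1,\ldots,b_{m-1},\ b').
\end{align*}
Let $P_s$ be the matrix whose columns express $\mathcal B_{s+1}$ in terms of $\mathcal B_s$.

Mark four segments of length $4m+2$ in $\{1,\ldots,n\}$. The first three follow one another from the beginning, and the fourth stands at the end. Put $u=1+U$, where $U$ has the block $P_s$ in the rows of the $s$th segment and the columns of the $(s+1)$st, for $s=1,2,3$, and zeros elsewhere. The entries of $P_1$ and $P_2$ are bounded. The entries of $P_3$ have absolute value at most $Q$, and they occupy places of weight at least $n-16m-7$. Thus $|u|\ll L$.

Let $z\in G$ commute with $u$, and let $z_1,\ldots,z_4$ be its diagonal blocks on the four segments. Then $z_sP_s=P_sz_{s+1}$. This means that the $z_s$ are the matrices, in the bases $\mathcal B_s$, of one operator $1+X$ on $(F\oplus F')\otimes\R$. The operator $X$ is strictly upper triangular in all four bases. Conversely, every such $X$ yields a block diagonal element of the centralizer. Let $\tau$ be the entry of $z_4$ in the row $b_0$ and the column $c'_0$. It is next to the diagonal.

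Every vector of every basis $\mathcal B_s$ lies in $F$ or in $F'$. So if we replace $X$ by its component from $F'$ to $F$, we only replace some matrix entries by zeros. Triangularity, integrality and the value of $\tau$ are preserved. We may therefore assume that $X$ vanishes on $F$ and maps $F'$ to $F\otimes\R$.

For such an operator, triangularity in $\mathcal B_1$, $\mathcal B_2$ and $\mathcal B_3$ means that $X$ maps the spans of $a'$, $b'$, $a'+b'$ to the spans of $a$, $b$, $a+b$ respectively. Equivalently,
$$Xa'_j=\sum_ix_{ij}a_i,\qquad Xb'_j=\sum_ix_{ij}b_i$$
with the same coefficients $x_{ij}$. Modulo the span of $c$ we have
$$Xc'_j\equiv\sum_i\big(x_{i,j+1}-Qx_{i-1,j}\big)\,b_i.$$
Triangularity in $\mathcal B_4$ means that all these coefficients vanish, except the one with $i=j=0$, which is $\tau$.

By the Chinese remainder theorem, the pairs $(i,j)$ are exactly the pairs $(k,k)$ with $k\in\Z/N$. In terms of $\zeta_k=x_{k,k+1}$ our conditions read
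$$\zeta_k=Q\zeta_{k-1}\quad(1\leq k<N),\qquad\tau=\zeta_0-Q\zeta_{N-1}.$$
Thus $\zeta_0$ is a free parameter and $\tau=(1-Q^N)\zeta_0$. If $z\in\Gamma$, then $\zeta_0$ is an integer. Both statements follow. $\Box$

\st{Theorem 3.3} \emph{Let $n\geq24$, $m=\lfloor n/24\rfloor$ and $\alpha_n=m(m+1)(n-16m-7)$. For all sufficiently large $\ell$,
$$\ell^{\,\alpha_n}\ll\CL_{\UT(n,\Z)}(\ell)\ll\ell^{\,\beta_n+1}.$$
Here $\alpha_n=n^3/1728+O(n^2)$ and $\beta_n$ is given by (3.1), so both exponents have order $n^3$.}

\pf The upper bound is proposition 3.1. For the lower bound take $u$ and $\tau$ from lemma 3.2, and put $T=Q^N-1=L^{\alpha_n}-1$. Choose $z$ in the real centralizer of $u$ with $\tau(z)=\lfloor T/2\rfloor$.

By integer row operations we find $g\in\Gamma$ such that all entries of $f=gz^{-1}$ above the diagonal lie in $[0,1)$. The number $\tau(f)=\tau(g)-\tau(z)$ is an integer, so it is zero. Consider the element
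$$v=gug^{-1}=fuf^{-1}.$$
It belongs to $\Gamma$, and $|v|\ll L$.

Every $\gamma\in\Gamma$ that conjugates $u$ to $v$ differs from $g$ by an element of the centralizer of $u$ in $\Gamma$. Hence $\tau(\gamma)\equiv\lfloor T/2\rfloor$ modulo $T$, and $|\gamma|\geq\lfloor T/2\rfloor\gg L^{\alpha_n}$. This holds for all integers $L\geq2$. Since the function $\CL_\Gamma$ is nondecreasing, the lower bound follows. $\Box$

\st{Example 1 (continued)} For the Heisenberg group $\UT(3,\Z)$ and $u_1\ne0$, the map of lemma 2.1 is $\sigma(x)=(x_2-x_1u_2/u_1)e_2$. If $v=\Ad_gu$, then $\sigma(g)=u_1^{-1}(u_3-v_3)e_2$. Up to sign, its denominator is the extremal minor. Theorem 1.6 and proposition 3.1 both give the known sharp bound $\ell^2$.

\end{document}
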